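\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Partial fractions and the depth of multiple polylogarithms]{Partial fractions \\ and the depth of multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of two theorems of Charlton, Gangl, Radchenko and Rudenko: the reduction of depth two polylogarithms to $\Li_{n-1,1}$, and the surjectivity statement in Goncharov's depth conjecture over a quadratically closed field. The first proof is a partial fraction expansion of the summand, and it extends to polylogarithms of any depth.
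\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

For positive integers $n_1,\dots,n_d$, the multiple polylogarithm of depth $d$ and weight $n=n_1+\dots+n_d$ is the analytic continuation of the series
\[
\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)=\sum_{0<m_1<\dots<m_d}\frac{x_1^{m_1}\cdots x_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}\,,\qquad |x_1|,\dots,|x_d|<1.
\]
Goncharov's depth conjecture \cite[Conjecture 7.6]{Gon01} predicts that an iterated cobracket identifies the depth-graded space of polylogarithms with a cofree Lie coalgebra. Charlton, Gangl, Radchenko and Rudenko proved two theorems in this direction. One says that the iterated cobracket is surjective over a quadratically closed field \cite[Theorem 5]{CGRR}. The other says that a single function suffices in depth two.

\begin{theorem}[{\cite[Theorem 2]{CGRR}}]\label{ThmTwo}
Let $k,l\geq1$, $n=k+l$ and $N=\lcm(1,\dots,n)$. Then $\Li_{k,l}(x,y)$ is a $\Q$-linear combination of $\Li_n(xy)$ and of functions
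\[
\Li_{n-1,1}\bigl(x^{r/N}y^{s/N},\,x^{t/N}y^{u/N}\bigr),\qquad r,s,t,u\in\Z,
\]
in which the $N$th roots may be chosen separately at each occurrence.
\end{theorem}

The proof in \cite{CGRR} handles all the functions of weight $n$ together. It verifies a three-term identity for a generating function, extracts a Taylor coefficient, and solves the resulting linear system. Here these three steps are replaced by a pigeonhole argument, which shows that the summand $1/(p^kq^l)$ has a partial fraction expansion with exponents $n-1$ and $1$ only. For $\Li_{2,2}$ the expansion is
\[
\frac1{p^2q^2}=\frac{5/2}{p+q}\Bigl(\frac1{p^3}+\frac1{q^3}\Bigr)-\frac{4}{p+2q}\Bigl(\frac8{p^3}+\frac1{q^3}\Bigr)+\frac{3/2}{p+3q}\Bigl(\frac{27}{p^3}+\frac1{q^3}\Bigr).
\]
It remains to sum over $0<p<q$. For this we borrow two devices from \cite{CGRR}: averaging over roots, and cutting the quadrant along its diagonal.

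For surjectivity we use the same polylogarithms as \cite{CGRR}, and the same idea of separating weights by a distribution relation. That paper sums over $2^s$th roots for varying $s$ and performs a Vandermonde elimination in one argument after another. We observe that, by multilinearity, one needs only a statement about classical polylogarithms in one variable, and that the duplication formula proves it. The gain here is smaller than for Theorem~\ref{ThmTwo}.

The analogue of Theorem~\ref{ThmTwo} in higher depth was conjectured in \cite{CGRR}. Charlton, Radchenko and Rudenko \cite{CRR} deduced it from a structure theorem involving the Steinberg module, in a paper of more than sixty pages. As an identity between functions, it also follows from our partial fraction expansion.

We prove Theorem~\ref{ThmTwo} in \S\ref{SecTwo} and surjectivity (Theorem~\ref{ThmSurj}) in \S\ref{SecSurj}. Neither proof depends on \S\ref{SecAll}, where we treat higher depth (Theorem~\ref{ThmAll}).

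\section{Proof of Theorem~\ref{ThmTwo}}\label{SecTwo}

\begin{proposition}\label{PropPF}
For $k,l\geq1$ and $n=k+l$ there are $A_j,B_j\in\Q$ such that
\begin{equation}\label{EqPF}
\frac1{p^kq^l}=\sum_{j=1}^{n-1}\biggl(\frac{A_j}{p^{n-1}(p+jq)}+\frac{B_j}{q^{n-1}(p+jq)}\biggr).
\end{equation}
\end{proposition}

\begin{proof}
Multiply numerator and denominator by $Q=(p+q)(p+2q)\cdots(p+(n-1)q)$ and expand the numerator. Each monomial has degree $k+l-1$, so it cancels either $q^l$ or $p^k$. What is left is a multiple of $q^e/(p^{e+1}Q)$ or of $p^e/(q^{e+1}Q)$ with $0\leq e<n-1$. The first is $p^{-n}$ times a proper fraction in $q/p$ with simple poles at the points $-1/j$. The second is $q^{-n}$ times a proper fraction in $p/q$ with simple poles at the points $-j$. Expanding both in partial fractions gives \eqref{EqPF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTwo}]
For $0<|\xi|,|\eta|<1$ we have $\Li_{n-1,1}(\xi/\eta,\eta)=\sum_{a,b>0}\xi^a\eta^b/(a^{n-1}(a+b))$. Summing over the roots of $\xi^\alpha=X$ and $\eta^\beta=Y$ keeps the terms with $\alpha\mid a$ and $\beta\mid b$, so
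\[
T_{\alpha,\beta}(X,Y):=\sum_{a,b>0}\frac{X^aY^b}{a^{n-1}(\alpha a+\beta b)}
=\frac{\alpha^{n-2}}{\beta}\sum_{\xi^\alpha=X,\ \eta^\beta=Y}\Li_{n-1,1}(\xi/\eta,\eta).
\]
Let $0<|x|,|y|<1$, multiply \eqref{EqPF} by $x^py^q$, and sum over $0<p<q$. In the terms with $B_j$, write this range as the quadrant $p,q>0$ with the parts $p>q$ and $p=q$ removed. We get
\[
\Li_{k,l}(x,y)=\sum_{j=1}^{n-1}\biggl[A_j\,T_{j+1,j}(xy,y)+B_j\Bigl(T_{j,1}(y,x)-T_{j+1,1}(xy,x)-\frac{\Li_n(xy)}{j+1}\Bigr)\biggr].
\]
Since $j(j+1)$ divides $N$, this has the required form.
\end{proof}

\section{Surjectivity in the Goncharov depth conjecture}\label{SecSurj}

Let $\cL_\bullet$ be the Lie coalgebra of formal multiple polylogarithms of a field $\F$, graded by weight. We recall the standard facts that we need; see \cite[\S2]{MR} and \cite{CMRR}. The space $\cL_n$ is spanned by iterated integrals $\I(x_0;x_1,\dots,x_n;x_{n+1})$ with $x_i\in\F$. Goncharov's cobracket is
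\begin{equation}\label{EqCobracket}
\Delta\I(x_0;x_1,\dots,x_n;x_{n+1})=\sum\I(x_0;x_1,\dots,x_i,x_j,\dots,x_n;x_{n+1})\wedge\I(x_i;x_{i+1},\dots,x_{j-1};x_j),
\end{equation}
summed over the nonempty proper blocks $x_{i+1},\dots,x_{j-1}$ of the word $x_1,\dots,x_n$. For $n\geq2$, the space $\cD_d\cL_n$ of elements of depth at most $d$ is spanned by the integrals with $x_0=0$ whose word has at most $d$ nonzero letters. We have $\cD_n\cL_n=\cL_n$, and $\cB_n=\cD_1\cL_n$ is spanned by the classical polylogarithms $\Li^\cL_n(a)$, $a\in\F^\times$. Writing $0^m$ for a string of $m$ zeros, we have for $m\geq2$, $z\in\F$ and $a,b\in\F^\times$
\begin{gather}
\I(0;0^m;z)=0,\qquad \I(0;0^{m-1},b;ab)=(-1)^m\Li_m^\cL(a),\label{EqDepthOne}\\
2^{1-m}\Li_m^\cL(a^2)=\Li_m^\cL(a)+\Li_m^\cL(-a).\label{EqDup}
\end{gather}

Put $\cB=\bigoplus_{m\geq2}\cB_m$. The component $\coLie_d(\cB)$ of the cofree Lie coalgebra on $\cB$ is the space of tensors $[v_1|\cdots|v_d]$ modulo shuffle products. Its cobracket
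\[
\delta[v_1|\cdots|v_d]=\sum_{0<i<d}[v_1|\cdots|v_i]\wedge[v_{i+1}|\cdots|v_d]
\]
is injective for $d\geq2$. Deleting from $\Delta$ the terms with a factor of weight one gives the truncated cobracket $\overline\Delta$ on $\cL_{\geq2}$, which respects the depth filtration (see \cite[\S4.1]{MR}). Its iterates
\[
\overline\Delta^{[d-1]}\colon\gr^\cD_d\cL_{\geq2}\longrightarrow\coLie_d(\cB)
\]
are, up to nonzero normalizing constants, the components of the morphism of Lie coalgebras $\Phi\colon\gr^\cD\cL_{\geq2}\to\coLie(\cB)$ that preserves weight and depth and is the identity in depth one. The depth conjecture predicts that they are isomorphisms.

\begin{theorem}[{\cite[Theorem 5]{CGRR}}]\label{ThmSurj}
If $\F$ is quadratically closed, then $\overline\Delta^{[d-1]}$ is surjective for every $d\geq1$.
\end{theorem}

We use the following formula, valid over any field. Up to signs and the order of the arguments, it is stated without proof in \cite{CGRR}; compare \cite[\S4.1]{MR} and \cite[\S2]{Cha}. We include the verification for completeness.

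\begin{proposition}\label{PropWord}
For $z_0,\dots,z_d\in\F^\times$ and $n\geq d$ put $E_n(z_0,\dots,z_d)=(-1)^n\I(0;0^{n-d},z_d,\dots,z_1;z_0)$ and $a_i=z_{i-1}/z_i$. If $n\geq2$, then $\Phi$ sends the class of $E_n(z_0,\dots,z_d)$ in $\gr_d^\cD\cL_n$ to
\begin{equation}\label{EqWord}
\sum_{\substack{n_1+\dots+n_d=n\\ n_i\geq2}}\bigl[\Li^\cL_{n_1}(a_1)\big|\cdots\big|\Li^\cL_{n_d}(a_d)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
For $d=1$ this is \eqref{EqDepthOne}. For $d\geq2$ we compute $(\Phi\wedge\Phi)\overline\Delta E_n$ from \eqref{EqCobracket}. A block containing none or all of $z_d,\dots,z_1$ produces a factor $\I(0;0^m;z)$, which vanishes or has weight one. A block of $e$ letters to the right of $z_d$ produces a term in $\cD_{d-e}\cL_{n-e}\wedge\cD_e\cL_e$. This contributes nothing, because $\coLie_e(\cB)$ is zero in weight $e$. The remaining blocks are $0^s,z_d,\dots,z_{i+1}$ with $0<i<d$ and $s\geq0$, and they give
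\[
\sum_{0<i<d}\ \sum_{m=i}^{n-d+i}E_m(z_0,\dots,z_i)\wedge E_{n-m}(z_i,\dots,z_d).
\]
By induction on $d$, it follows that $\Phi(E_n)$ and \eqref{EqWord} have the same image under $\delta$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSurj}]
The target is zero in weights below $2d$, so fix a weight $n\geq2d$. We claim that the vectors
\[
\ell(a)=\Li_2^\cL(a)+\dots+\Li_n^\cL(a),\qquad a\in\F^\times,
\]
span $V=\cB_2\oplus\dots\oplus\cB_n$. Let $D$ be the operator on $V$ that multiplies $\cB_m$ by $2^{1-m}$. By \eqref{EqDup} we have $D\ell(a^2)=\ell(a)+\ell(-a)$. Every element of $\F$ is a square, so the span of the $\ell(a)$ is $D$-invariant. An invariant subspace contains the eigencomponents of its vectors, and those of $\ell(a)$ are the $\Li_m^\cL(a)$. This proves the claim.

By multilinearity, the elements $[\ell(a_1)|\cdots|\ell(a_d)]$ span $\coLie_d(V)$. Their weight $n$ components therefore span the weight $n$ part of $\coLie_d(\cB)$. These components are the elements \eqref{EqWord}, which lie in the image.
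\end{proof}

\section{Polylogarithms of arbitrary depth}\label{SecAll}

The next statement is the version for functions of \cite[Theorem 1]{CRR}. That theorem is proved in the Hopf algebra of formal polylogarithms. We do not lift our identities to that algebra, nor do we recover the structure theorem of \cite{CRR}.

\begin{theorem}\label{ThmAll}
A multiple polylogarithm $\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)$ of weight $n$ is a $\Q$-linear combination of products
\begin{equation}\label{EqProduct}
\Li_{n-k+1,1,\dots,1}\cdot\Li_{1,\dots,1}\cdots\Li_{1,\dots,1}
\end{equation}
of one or more factors, of total depth $k\leq d$. The arguments are roots of unity times Laurent monomials in $x_1^{1/N},\dots,x_d^{1/N}$ for some $N$.
\end{theorem}

Again we work with the summand. Fix $n$. A function on $\Q^d$ is \emph{conical of dimension $k\geq 1$} if it equals $1/(\lambda_1\cdots\lambda_n)$ on a cone $C$ and vanishes elsewhere. Here $C$ is cut out of a $k$-dimensional subspace $U\subseteq\Q^d$ by finitely many strict homogeneous linear inequalities, and the forms $\lambda_i\in U^*$ span $U^*$ and are positive on $C$. The function is \emph{reduced} if, for some basis $u_1,\dots,u_k$ of $U^*$, the denominator is $u_1^{n-k+1}u_2\cdots u_k$ and $C$ is given by $u_1,\dots,u_k>0$ together with some of the inequalities $u_j<u_{j+1}$.

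Subdivision of cones, passage to independent denominators and averaging over characters are standard tools for such sums; see Terasoma \cite{Ter} and Guo--Paycha--Zhang \cite{GPZ}. The second half of the next proof is a counterpart for cones of the fact, proved in \cite{CRR}, that Steinberg polylogarithms span the tensor square of the Steinberg module.

\begin{proposition}\label{PropCones}
A conical function of dimension $k$ is a $\Q$-linear combination of reduced functions of dimension at most $k$.
\end{proposition}

\begin{proof}
The restriction of a conical function to a hyperplane of $U$ is zero or conical of smaller dimension. By induction on $k$ we may ignore such restrictions, and so we may cut cones along hyperplanes.

We first treat the denominator. List its distinct factors as $\mu_1,\mu_2,\dots$. If those that occur in a term are dependent, one of them is a combination $\mu_j=\sum_{i<j}c_i\mu_i$ of earlier ones that occur, and we multiply the term by $1=\sum c_i\mu_i/\mu_j$. In each new term the factors still span $U^*$, and one factor has been replaced by a later one. The process therefore stops, with denominators whose distinct factors form a basis. Proposition~\ref{PropPF}, applied to two basis forms with exponents greater than one, lowers the number of such exponents and preserves positivity and independence. So we may assume that the denominator is $u_1^{n-k+1}u_2\cdots u_k$.

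Call a function with such a denominator \emph{$i$-reduced} if its cone is given by $u_1,\dots,u_k>0$, some of the inequalities $u_j<u_{j+1}$ with $j<i$, and inequalities involving only $u_i,\dots,u_k$. Our function is $1$-reduced, and a nonzero $k$-reduced function is reduced. It thus suffices to pass from $i$ to $i+1$.

Put $w=(u_{i+1},\dots,u_k)$. Each inequality involving only $u_i$ and $w$ either constrains $w$ or bounds $u_i$ by a linear form in $w$, and $0$ is one of the lower bounds. Cut along the hyperplanes on which two distinct bounds agree. On each nonempty piece these inequalities become
\[
w\in K,\qquad a(w)<u_i<b(w),
\]
where $K$ is an open cone in the positive orthant, $a=0$ or $a>0$ on $K$, and $a<b\leq\infty$ on $K$. Up to a hyperplane, this region is the difference of the regions $0<u_i<b(w)$ and $0<u_i<a(w)$ over $K$, so we may assume that $a=0$. If $b=\infty$, the function is $(i+1)$-reduced. Otherwise write $b=\sum_{j>i}c_ju_j$ and multiply by $1=\sum_{j>i}c_ju_j/b$. In each nonzero term the form $b$, which is positive on $K$, replaces one of $u_{i+1},\dots,u_k$ in the denominator. Renumber these $k-i$ forms so that $b$ becomes $u_{i+1}$. The term is then $(i+1)$-reduced.
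\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAll}]
The coefficient of $x^m$ in $\Li_{n_1,\dots,n_d}(x)$ is a conical function of $m$. By Proposition~\ref{PropCones}, it suffices to consider $\sum_m f(m)x^m$ with $f$ reduced. After multiplying the $u_j$ by a common positive integer, we may assume that $u=(u_1,\dots,u_k)$ maps $U\cap\Z^d$ onto a subgroup $\Lambda\subseteq\Z^k$ of finite index. Let $v_1,\dots,v_k\in U$ be the dual basis, and let $G\subset(\mathbb{C}^\times)^k$ be the character group of $\Z^k/\Lambda$. The sum of $X^u/(u_1^{n-k+1}u_2\cdots u_k)$ over all $u\in\Z^k$ satisfying the inequalities of $C$ is a product $P(X_1,\dots,X_k)$ of the form \eqref{EqProduct}. Orthogonality of characters gives
\[
\sum_{m\in\Z^d}f(m)x^m=\frac1{|G|}\sum_{\zeta\in G}P(\zeta_1x^{v_1},\dots,\zeta_kx^{v_k}).
\]
This proves the theorem coefficient by coefficient.

The series obtained need not have a common domain of absolute convergence, so we compare them on the real torus (cf.\ \cite[Appendix A]{CRR}). Put $x_j^{1/N}=e^{\sqrt{-1}\,\theta_j}$, where $N$ is a common denominator of all the exponents. Each series becomes a Fourier series with bounded coefficients, so the identity holds between distributions. The distribution attached to $P(X)$ is the limit of $P(\rho X)$ as $\rho\uparrow1$. By its iterated integral representation \cite[\S2]{Gon01}, a multiple polylogarithm in $a_1,\dots,a_r$ is holomorphic wherever no product $a_s\cdots a_r$ lies in $[1,\infty)$. Hence, away from the hypersurfaces $X_s\cdots X_t=1$, the limit is locally uniform and equals the analytic continuation of $P$. The same applies to $\Li_{n_1,\dots,n_d}(x)$. The identity therefore holds between analytic functions on a dense open subset of the real torus, and so on a complex neighbourhood of that subset.
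\end{proof}

\begin{thebibliography}{9}

\bibitem{Cha}
S.~Charlton.
\newblock Symmetries of weight 6 multiple polylogarithms and Goncharov's Depth Conjecture.
\newblock arXiv:2405.13853.

\bibitem{CGRR}
S.~Charlton, H.~Gangl, D.~Radchenko, and D.~Rudenko.
\newblock On the Goncharov depth conjecture and polylogarithms of depth two.
\newblock \emph{Selecta Math. (N.S.)}, 30(2), Article 27, 2024. arXiv:2210.11938.

\bibitem{CMRR}
S.~Charlton, A.~Matveiakin, D.~Radchenko, and D.~Rudenko.
\newblock The Hopf algebra of formal multiple polylogarithms.
\newblock arXiv:2411.15071.

\bibitem{CRR}
S.~Charlton, D.~Radchenko, and D.~Rudenko.
\newblock Multiple polylogarithms and the Steinberg module.
\newblock arXiv:2505.02202.

\bibitem{Gon01}
A.~B. Goncharov.
\newblock Multiple polylogarithms and mixed Tate motives.
\newblock arXiv:math/0103059.

\bibitem{GPZ}
L.~Guo, S.~Paycha, and B.~Zhang.
\newblock Conical zeta values and their double subdivision relations.
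\newblock arXiv:1301.3370.

\bibitem{MR}
A.~Matveiakin and D.~Rudenko.
\newblock Cluster polylogarithms I: Quadrangular polylogarithms.
\newblock arXiv:2208.01564.

\bibitem{Ter}
T.~Terasoma.
\newblock Rational convex cones and cyclotomic multiple zeta values.
\newblock arXiv:math/0410306.

\end{thebibliography}

\end{document}
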